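\documentclass{article}
\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Vis}{\mathord{\it Vis}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\etal}{\emph{et~al.}\xspace}

\title{Memoryless Routing on the Visibility Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study local routing on the visibility graph of $n$ points in the plane among non-crossing line segment constraints. Bose, Korman, van Renssen, and Verdonschot proved that a deterministic 1-local $O(1)$-memory algorithm can deliver any message on this graph in $O(n)$ steps, without confining itself to a plane subgraph. We give a short, self-contained proof of a stronger statement: no memory is needed, and $n-1$ steps suffice. The algorithm is a single rule. A vertex $u$ that does not see the destination $t$ considers its neighbours east of the line through $u$ and $t$, and forwards the message to the one whose direction is closest to that of $t$.
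\end{abstract}

\section{Introduction}
A routing algorithm decides, at each vertex of a network, which neighbour receives a message next. When the vertices are points in the plane, one can hope to base this decision on coordinates, so that no vertex needs a map of the network. The algorithm is \emph{1-local} if the current vertex knows only its own neighbourhood and the contents of the message. It is \emph{memoryless} if the message carries no routing information other than the location of its destination.

Obstacles make this task harder. Let $P$ be a set of $n$ points and let $S$ be a set of pairwise non-crossing segments with endpoints in $P$, called \emph{constraints}. The \emph{visibility graph} $\Vis(P,S)$ joins two points of $P$ whenever no constraint crosses the segment between them. A vertex whose view of the destination is obstructed may see neither end of the obstruction, and getting around it may take the message far from the destination. Moreover, edges of $\Vis(P,S)$ can cross, so the face routing algorithms for plane graphs~\cite{KSU99,BMSU01} do not apply directly.

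\subsection{Results and previous work}
Bose, Korman, van Renssen, and Verdonschot gave two ways to route between arbitrary vertices of $\Vis(P,S)$. The first~\cite{NonVisible} identifies the edges of the constrained half-$\Theta_6$-graph locally and runs face routing on them. It depends on the planarity and connectivity of that graph~\cite{Spanners} and on the correctness of face routing. The second~\cite{Visibility} avoids the restriction to a plane subgraph. Its main result is a deterministic 1-local $O(1)$-memory algorithm for $\Vis(P,S)$ that takes $O(n)$ steps. This algorithm alternates between three phases. Its analysis goes through the constrained $\Theta_6$-graph, uses an earlier algorithm for mutually visible vertices~\cite{Competitive}, and first obtains an exponential bound on the number of steps, which is then reduced to a linear one.

We prove the main result of~\cite{Visibility} in a stronger form: our algorithm is memoryless and takes at most $n-1$ steps (Theorem~\ref{theo:Main}). To our knowledge, no memoryless algorithm for $\Vis(P,S)$ has been given before. There are no cones, phases, or auxiliary graphs. The proof consists of two elementary lemmas and uses no earlier results. We do not revisit the other results of~\cite{Visibility}, namely its lower bounds and its algorithm for vertices that know only their neighbours in the constrained $\Theta_6$-graph.

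The closest relatives of our rule are the variants of compass routing~\cite{KSU99} that choose between the two neighbours on either side of the direction to the destination. Bose and Morin~\cite{BM04} choose at random. The greedy-compass algorithm of Bose~\etal~\cite{Convex} chooses the one nearer to the destination, and it succeeds on every triangulation. We use the same two candidates, but choose by a fixed direction.

The analysis also borrows ideas. Following the message to an endpoint of the first obstructing constraint comes from~\cite{Visibility}, as does using the absence of memory to turn termination into a bound on the number of steps. The empty triangle in Lemma~\ref{lem:Step} corresponds to the first edge of the convex chain in Lemma~1 of~\cite{Spanners}. Measuring progress by crossings with a fixed line through the destination is familiar from face routing. What we add is the rule itself and the argument, in Lemma~\ref{lem:NoCycle}, that it cannot cycle.

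\section{Preliminaries}
We call the points of $P$ \emph{vertices}. We assume that no three vertices are collinear and that no two lie on a horizontal line; both assumptions are also made in~\cite{Visibility}. Two segments \emph{cross} if they meet in a single point that is interior to both. Constraints may share endpoints, but two distinct constraints have no other point in common. Two vertices \emph{see} each other, or are \emph{neighbours}, if no constraint crosses the segment between them. Triangles are closed.

In the model of~\cite{Visibility}, the next vertex is a function of the current vertex, its neighbours, its incident constraints, the destination, and $O(1)$ words of memory in the message. We will use neither the incident constraints nor the memory.

Fix the destination $t$, and let $\rho$ be the horizontal ray that leaves $t$ in the positive $x$-direction, which we call \emph{east}. For a vertex $u\neq t$, the line through $u$ and $t$ is not horizontal. Let $H_u$ be the open halfplane east of this line, that is, the one containing $\rho\setminus\{t\}$. Let $\theta(u)\in(0,\pi)$ be the angle between $\rho$ and $tu$. Note that
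\begin{equation}\label{eq:Angle}
\text{if vertices $u$ and $v$ both lie above $t$ and $v\in H_u$, then } \theta(v)<\theta(u).
\end{equation}
If $u$ does not see $t$, the \emph{blocker} of $u$ is the constraint whose crossing with $ut$ is nearest to $u$. Blockers appear only in the analysis.

\section{Routing on the Visibility Graph}

\subsection{Routing Strategy}
A vertex $u\neq t$ forwards the message to the following vertex $\nxt(u)$.

\begin{quote}
If $u$ sees $t$, then $\nxt(u)=t$. Otherwise, $\nxt(u)$ is the neighbour $v$ of $u$ in $H_u$ that minimizes the angle $\angle tuv$.
\end{quote}

We first show that this rule is well defined, and that it moves the message towards its blocker until an endpoint of the blocker is reached.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.95,
  vtx/.style={circle,fill,inner sep=1.4pt},
  pnt/.style={circle,draw,fill=white,inner sep=1.1pt}]
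\begin{scope}
  \fill[gray!20] (0,0)--(0,2.4)--(2,2.9)--cycle;
  \draw[->,gray] (0,4)--(3.8,4) node[right,black]{$\rho$};
  \draw[dashed] (0,0)--(0,4);
  \draw[dashed] (1.1,1.595)--(0,4);
  \draw[dotted] (1.1,1.595)--(2,2.9);
  \draw[red,very thick] (-1.2,2.1)--(3.6,3.3);
  \draw[->,thick,shorten >=2pt] (0,0)--(1.1,1.595);
  \node[vtx,label=left:$u$] at (0,0) {};
  \node[vtx,label=left:$t$] at (0,4) {};
  \node[vtx,label=right:$v$] at (1.1,1.595) {};
  \node[vtx,label=right:$z$] at (3.6,3.3) {};
  \node[vtx] at (-1.2,2.1) {};
  \node[pnt,label=above left:$x$] at (0,2.4) {};
  \node[pnt,label=above:$y$] at (2,2.9) {};
  \node at (2.9,2.75) {$Q$};
  \node at (0.45,1.6) {$T$};
  \node at (1.2,-0.6) {(a)};
\end{scope}
\begin{scope}[shift={(6.5,0.8)}]
  \fill[gray!20] (0,0)--(4.5,0)--(1,3.5)--cycle;
  \draw[->,gray] (0,0)--(5.6,0) node[right,black]{$\rho$};
  \draw[dashed] (0,0)--(2,2.5);
  \draw[dotted] (2.705,-0.3375)--(2.9,-0.75);
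  \draw[red,very thick] (1,3.5)--(5,-0.5);
  \draw[red,very thick] (0.2,1.5)--(3.2,-1);
  \draw[->,thick,shorten >=2pt] (1.6,2)--(2.705,-0.3375);
  \node[vtx,label=left:$t$] at (0,0) {};
  \node[vtx,label=left:$z$] at (1,3.5) {};
  \node[vtx] at (5,-0.5) {};
  \node[vtx,label=left:$Q'$] at (0.2,1.5) {};
  \node[vtx] at (3.2,-1) {};
  \node[vtx,label=left:$u$] at (1.6,2) {};
  \node[vtx,label=right:$v$] at (2.705,-0.3375) {};
  \node[pnt,label=above right:$r$] at (2,2.5) {};
  \node[pnt,label=above right:$c$] at (4.5,0) {};
  \node[pnt,label=below:$x$] at (0.8,1) {};
  \node[pnt,label=below left:$p$] at (2,0) {};
  \node[pnt,label=below left:$y$] at (2.9,-0.75) {};
  \node at (3.5,1.5) {$Q$};
  \node at (3,0.6) {$D$};
  \node at (2.2,-1.5) {(b)};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{(a) One step: no constraint enters the triangle $T$. (b) When the message leaves the triangle $D$, its blocker $Q'$ crosses $\rho$ nearer to $t$ than $Q$ does.}
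\label{fig:Proof}
\end{figure}

\begin{lemma}\label{lem:Step}
Let $u\neq t$ be a vertex that does not see $t$, and let $Q$ be its blocker. Then $v=\nxt(u)$ exists, and
\begin{enumerate}
\item[(i)] $v$ lies on a segment $uy$ for some point $y\in Q\cap H_u$;
\item[(ii)] either $v$ is an endpoint of $Q$, or $v$ also has blocker $Q$ and is strictly nearer than $u$ to the line through $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ cross $ut$ at $x$, and let $z$ be the endpoint of $Q$ in $H_u$ (see Figure~\ref{fig:Proof}a). Among the vertices other than $u$ in the triangle $uxz$, of which $z$ is one, let $v$ minimize $\angle tuv$. By general position, $v\in H_u$. Extend $uv$ until it meets $xz$, at a point $y$. The triangle $T=uxy$ contains no vertices other than $u$ and $v$.

No constraint meets the interior of $T$. Indeed, such a constraint has no endpoint in the interior, so it meets the boundary of $T$ in two points. At least one of them is not on the side $uy$, and is therefore not a vertex. This point cannot lie on $xy$, since other constraints meet $Q$ only at vertices. It cannot lie between $u$ and $x$ either, since $Q$ is the blocker of $u$.

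A constraint crossing $uv$ would enter the interior of $T$, so $u$ sees $v$. A vertex $w\in H_u$ with $\angle tuw<\angle tuv$ lies outside $T$, so $uw$ crosses $xy\subseteq Q$ and $u$ does not see $w$. Hence $v=\nxt(u)$, and (i) holds.

If $v=y$, then $v$ is a vertex on $Q$, and thus an endpoint of $Q$. Otherwise $v$ lies strictly between $u$ and $y$, so it is nearer than $u$ to the line through $Q$. In that case $vt$ and $xy$ each join a corner of the triangle $uyt$ to an interior point of the opposite side, so they cross. Between $v$ and this crossing, $vt$ runs through the interior of $T$, where it meets no constraint. Thus $Q$ is the blocker of $v$.
\end{proof}

\subsection{Convergence}
The message moves around $t$ towards $\rho$, from above or from below. We rule out a cycle by considering the blocker that crosses $\rho$ nearest to $t$. Reflection in the horizontal line through $t$ does not change the rule, so we may exchange above and below when convenient.

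\begin{lemma}\label{lem:NoCycle}
The message never visits a vertex twice.
\end{lemma}

\begin{proof}
Suppose that it does. Since the rule is memoryless, the message then runs around a cycle $C$ forever. Hence $C$ avoids $t$, and every vertex of $C$ has a blocker. Call these constraints the \emph{blockers of $C$}.

\medskip\noindent\textbf{Some blocker of $\boldsymbol{C}$ crosses $\boldsymbol{\rho}$.}
By symmetry, assume that $C$ has a vertex above $t$, and let $u$ be such a vertex with $\theta(u)$ minimum. By~\eqref{eq:Angle}, $\nxt(u)$ lies below $t$, and hence so does the point $y$ of Lemma~\ref{lem:Step}(i). The blocker of $u$ thus runs from a point of $ut$ above $t$ to a point of $H_u$ below $t$. It crosses the horizontal line through $t$ inside $H_u$, that is, on $\rho$.

\medskip
Among the blockers of $C$ that cross $\rho$, let $Q$ be the one whose crossing $c$ is nearest to $t$.

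\medskip\noindent\textbf{An endpoint of $\boldsymbol{Q}$ lies on $\boldsymbol{C}$.}
Among the vertices of $C$ with blocker $Q$, take one that is nearest to the line through $Q$. By Lemma~\ref{lem:Step}(ii), its successor on $C$ is an endpoint $z$ of $Q$.

\medskip\noindent\textbf{Another blocker of $\boldsymbol{C}$ crosses $\boldsymbol{\rho}$ between $\boldsymbol{t}$ and $\boldsymbol{c}$.}
By symmetry, assume that $z$ lies above $t$, and let $D$ be the triangle $tcz$ (see Figure~\ref{fig:Proof}b). All vertices of $C$ in $D$ lie above $t$, and $z$ is one of them. Let $u$ be one with $\theta(u)$ minimum. Let its blocker $Q'$ cross $ut$ at $x$, and let $y\in Q'\cap H_u$ be given by Lemma~\ref{lem:Step}(i). By~\eqref{eq:Angle}, $\nxt(u)\notin D$. Since $D$ is convex and $\nxt(u)$ lies on $uy$, also $y\notin D$.

Let the ray from $t$ through $u$ meet $cz$ at $r$. The point $x$ is interior to the side $tr$ of the triangle $tcr\subseteq D$; in particular $x\notin Q$, so $Q'\neq Q$. As $y$ and $c$ both lie in $H_u$, the segment $xy$ enters this triangle at $x$. As $y\notin D$, it leaves again through $cr$ or $tc$, at a point $p\in H_u$ strictly between $x$ and $y$. This point is interior to $Q'$, so it is not on $cr\subseteq Q$. Hence $Q'$ crosses $\rho$ strictly between $t$ and $c$, contradicting the choice of $Q$.
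\end{proof}

\begin{theorem}\label{theo:Main}
There is a deterministic 1-local memoryless routing algorithm on $\Vis(P,S)$ that delivers a message from any source to any destination in at most $n-1$ steps.
\end{theorem}

\begin{proof}
The vertex $\nxt(u)$ depends only on $u$, $t$, and the neighbours of $u$. By Lemma~\ref{lem:Step}, it exists for every $u\neq t$, so the message stops only at $t$. By Lemma~\ref{lem:NoCycle}, it visits each of the $n$ vertices at most once.
\end{proof}

Like the algorithm of~\cite{Visibility}, ours is not confined to a plane subgraph. Every edge of $\Vis(P,S)$ is used for some source and destination, and even the edges used for a single destination can cross. For example, let $t=(0,0)$, let the only constraint join $(1,2)$ to $(1,-2)$, and add the vertices $(3,1)$ and $(3,-1)$. These two vertices forward to $(1,-2)$ and $(1,2)$, respectively, along crossing edges.

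\section{Conclusion}
One fixed direction is enough to route on the visibility graph, with no memory and with no vertex visited twice. As in~\cite{Visibility}, the guarantee concerns the number of steps and says nothing about Euclidean length. That paper shows that no deterministic 1-local algorithm is $o(\sqrt{n})$-competitive with respect to length, and asks whether $O(\sqrt{n})$ can be achieved. Our result does not settle this question.

\end{document}
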